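# Exact criteria for ergodicity and quasi-ergodicity of Lotka–Volterra branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number of continuous-state branching populations with Lotka–Volterra interactions of arbitrary signs. Without immigration, the system comes down from infinity if and only if its interaction matrix is a B-matrix. For such matrices, it is uniformly ergodic in total variation if and only if each species either immigrates or satisfies Grey's condition. In particular, with immigration any nonzero branching noise suffices, even a Lévy measure consisting of one atom. Without immigration, the laws conditioned on coexistence converge uniformly to a quasi-stationary distribution if and only if every species satisfies Grey's condition.

## 1. Introduction

### 1.1 The model

Write $E=(0,\infty)^d$, $|x|=\sum_i|x_i|$ and $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$. On $\mathbb R_+^d$ consider

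$$
X_i(t)=x_i+\int_0^t b_i(X(s))\,ds+\sqrt{2\sigma_i}\int_0^t\!\!\int_0^{X_i(s)}\!W_i(ds,du)+\int_0^t\!\!\int_0^\infty\!\!\int_0^{X_i(s-)}\!z\,\tilde N_i(ds,dz,du).\tag{1}
$$

The $W_i$ are white noises and the $\tilde N_i$ are compensated Poisson measures with intensities $ds\,n_i(dz)\,du$, all independent. We assume $\sigma_i\ge0$ and $\int(z\wedge z^2)\,n_i(dz)<\infty$. The drift $b$ is locally Lipschitz, and on $\{x_i=0\}$ the component $b_i$ equals a constant $\gamma_i\ge0$. The branching mechanisms are

$$\psi_i(\lambda)=\sigma_i\lambda^2+\int(e^{-\lambda z}-1+\lambda z)\,n_i(dz).$$

**Our only nondegeneracy assumption is that $\psi_i\not\equiv0$ for each $i$.** Species $i$ *immigrates* if $\gamma_i>0$. It is *Grey* if $\int_1^\infty d\lambda/\psi_i(\lambda)<\infty$.

Let $Z_i$ be the centred Lévy process with Laplace exponent $\psi_i$, and let $\mathcal L_i$ be its generator, acting on coordinate $i$. Then $X$ has generator $L=b\cdot\nabla+\sum_i x_i\mathcal L_i$. Let $P_t$ be its semigroup, $\tau$ its exit time from $E$, and $Q_t(x,\cdot)=\mathbb P_x(X(t)\in\cdot,\ t<\tau)$. After an explosion we set $|X|=\infty$.

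The process is *uniformly ergodic* if $\sup_x\|P_t(x,\cdot)-\pi\|\le Ce^{-ct}$ for some probability $\pi$. It is *uniformly quasi-ergodic* if some probability $\nu$ on $E$ satisfies

$$\|\mathbb P_\mu(X(t)\in\cdot\mid t<\tau)-\nu\|\le Ce^{-ct}\quad\text{for all initial laws $\mu$ on }E.$$

Then $\nu$ is the unique quasi-stationary distribution. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

### 1.2 Results

The Lotka–Volterra drift is

$$b_i(x)=\gamma_i+x_i\big(r_i+(Ax)_i\big),\qquad r\in\mathbb R^d,\quad A=(a_{ij})\in\mathbb R^{d\times d}.\tag{2}$$

Consider two conditions.

- **(B)** For every $x\in\mathbb R_+^d\setminus\{0\}$ there is an $i$ with $x_i(Ax)_i<0$.
- **(H)** Every species immigrates or is Grey.

Matrices satisfying (B) are the *B-matrices* of deterministic Lotka–Volterra theory [11, §15.2]. They include all competitive matrices with negative diagonal and all Volterra–Lyapunov stable matrices. For $d=2$, (B) says that $a_{11},a_{22}<0$, and that $a_{12}a_{21}<a_{11}a_{22}$ if both $a_{12}$ and $a_{21}$ are positive.

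**Theorem 1.** *Let $b$ be given by (2).*

*(a) Under (B), $X$ does not explode and $\sup_x\mathbb E_x|X(t)|\le C(1+1/t)$. If (B) fails and $\gamma=0$, then $\inf_x\mathbb P_x(|X(t)|\le R)=0$ for all $t$ and $R$.*

*(b) Under (B), $X$ is uniformly ergodic if and only if (H) holds.*

*(c) Under (B) with $\gamma=0$, $X$ is uniformly quasi-ergodic if and only if every species is Grey.*

Part (b) comes from a theorem for general drifts. Call the system *self-limiting* if $b\in C^3(E)$ and, for each $i$, as $s\to\infty$,

$$\frac{b_i(y+se_i)}{s}\to-\infty,\qquad \frac{b_j(y+se_i)}{b_i(y+se_i)}\to0\quad(j\ne i),\tag{3}$$

locally uniformly in $y\in E$. The drift (2) is self-limiting when all $a_{ii}<0$. A *subsystem* is obtained by setting some non-immigrating species to zero.

**Theorem 2.** *Suppose that $X$ does not explode, and that the subsystem of immigrating species is self-limiting or consists of Grey species. Then (H) is equivalent to the following property:*

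$$\text{for each compact }K\subset\mathbb R_+^d\text{ there is a }t\text{ with }\sup_{x,x'\in K}\|P_t(x,\cdot)-P_t(x',\cdot)\|<1.\tag{4}$$

*Moreover:*

*(i) $X$ is uniformly ergodic if and only if (H) holds and $\inf_x\mathbb P_x(|X(t)|\le R)>0$ for some $t,R$.*

*(ii) If (H) holds and $LV\le C-cV$ for a $C^2$ function $V\ge0$ tending to infinity, then there is a probability $\pi$ with $\|P_t(x,\cdot)-\pi\|\le C(1+V(x))e^{-ct}$.*

**Corollary 3.**

*(a) The two-species model of [1], with exponents $\alpha_1,\alpha_2>1$, is uniformly ergodic for all nonzero $\psi_1,\psi_2$.*

*(b) Consider the classical predator–prey drift $\big(\gamma_1+x(a-k_1y),\ \gamma_2+y(k_2x-m)\big)$ with $a,m,k_1,k_2,\gamma_2>0$, which has no self-limitation. If both species are Grey, then $\|P_t((x,y),\cdot)-\pi\|\le C(1+x+y)e^{-ct}$.*

We prove that (B) is necessary only when $\gamma=0$. We do not claim this for a fixed $\gamma\neq0$.

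### 1.3 Previous results and what is new

**Ergodicity.** Chen, Li and Wang [1] proved uniform ergodicity for two immigrating species with a one-way interaction. They assume that $\sigma_i>0$, or that $\int_0^uz^2n_i(dz)\ge cu^{2-\theta}$ near zero for some $\theta\in(1,2)$. They leave more complex interactions for future work, and call ergodicity with independent jump components largely open.

For two species with two-way interaction, Brownian and stable noise, and power-law rates, Ji, Xiong, Xu and Yang [2] proved existence of invariant laws. With immigration, they obtain uniqueness and weak convergence of time averages for square-root diffusions with $\gamma_i\ge\sigma_i$.

For $d=1$, Li, Li, Wang and Zhou [3] proved exponential ergodicity under Grey's condition or an overlap condition on translates of the Lévy measures; see also [4]. Theorems 1(b) and 2 remove the restrictions on the dimension, on the direction of the interactions and on the regularity of the noise. To our knowledge, the last point is new even for $d=1$.

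**Quasi-stationarity.** For diffusions, Cattiaux and Méléard [6] treated two species under a balance condition. Champagnat and Villemonais [7] proved uniform quasi-ergodicity for competitive diffusions in any dimension. Hening, Qi, Shen and Yi [9] proved existence, uniqueness and exponential convergence for a wider class of diffusions. For branching noise with jumps, the results we know are one-dimensional [4, 5]. Theorem 1(c) allows jumps, predation and mutualism, and its noise condition is necessary as well as sufficient.

**Behaviour at infinity.** Two mutualistic species are treated in [10]. Theorem 1(a) covers every dimension and sign pattern.

**Method.** The main step is Proposition 8, which obtains an absolutely continuous component from arbitrary noise. Moving jump times to create a density is a known idea [13, 14]. Here the usual differentiation is unavailable: moving one jump changes the clocks of all the Lévy processes, and the solution is a rough function of those clocks. We show that the clocks and the integrated drifts nevertheless have bounded variation in the jump times.

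The exponential test function in Section 2 is familiar from the one-dimensional theory [3]. The ratio of two Lyapunov functions in Section 7 is an idea of [7], which we refine to reach Grey's condition exactly.

## 2. The synchronous coupling

After cutting off $b$, the positive maximum principle gives a solution of the martingale problem for $L$ [15, Theorem 4.5.4], and hence a weak solution of (1). Lemma 4 and the Yamada–Watanabe theorem then give a unique strong solution up to explosion, and it is strong Markov.

The same holds for the *controlled equation*. This is (1) with $x_i$ replaced by a deterministic, nondecreasing, piecewise linear path $J_i(t)$ with finitely many jumps. We write $\tau_R$ for the first time that one of the solutions under consideration has norm greater than $R$.

Put $I_0=\{i:\gamma_i=0\}$ and $F=\{x\in\mathbb R_+^d:x_i=0\text{ for all }i\in I_0\}$.

**Lemma 4.** *Pathwise uniqueness holds up to explosion, and $\{x_i=0\}$ is absorbing for $i\in I_0$. If $X$ does not explode, then:*

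*(a) $x\mapsto P_t(x,\cdot)$ is weakly continuous;*

*(b) if all species are Grey, this map is continuous in total variation for $t>0$;*

*(c) if all species in $I_0$ are Grey, then $P_1(x,F)\to1$ as $x$ tends to a point of $F$;*

*(d) if $i\in I_0$ is not Grey and $x_i>0$, then $X_i$ never vanishes.*

*Proof.* Let $X,X'$ be driven by the same noise and put $\delta_i=X_i-X_i'$. The continuous martingale part of $\delta_i$ has bracket $2\sigma_i|\delta_i|\,dt$. Its jumps are directed away from zero, with size $z$ at rate $|\delta_i|\,n_i(dz)$.

Apply Itô's formula to $\phi_k(u)=(u^2+k^{-2})^{1/2}$. The second-order terms satisfy

$$|u|\phi_k''(u)\le1,\qquad |u|\big[\phi_k(|u|+z)-\phi_k(|u|)-z\phi_k'(|u|)\big]\le z^2\wedge|u|z,$$

and tend to zero pointwise. Hence $d|\delta_i|=\operatorname{sgn}(\delta_i(t-))\,d\delta_i$, with $\operatorname{sgn}0=0$.

Put $S_i=|\delta_i|$ and $S=\sum S_i$. Before $\tau_R$, the drift $B$ of $S$ satisfies $|B|\le\kappa S$, where $\kappa=\kappa(R)$. For a $C^1$ function $v\ge0$, the drift of $s\mapsto e^{-v(t-s)S(s)}$ is

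$$e^{-vS}\Big(v'S+\sum_iS_i\psi_i(v)-vB\Big).\tag{5}$$

These statements also hold with $S_i=X_i$ and the sums taken over any subset of $I_0$.

In both cases $e^{-\kappa t}S(t)$, stopped at $\tau_R$, is a nonnegative supermartingale. This gives uniqueness and absorption. The maximal inequality gives $\sup_{s\le t\wedge\tau_R}|X(s)-X'(s)|\to0$ in probability as $x'\to x$. Without explosion, it follows that

$$\lim_{R\to\infty}\limsup_{x'\to x}\mathbb P(\tau_R\le t)=0,\tag{6}$$

and (a) follows.

Suppose that the species in the sum are Grey, and let $\psi_*$ be the minimum of their mechanisms. Then $\psi_*(\lambda)/\lambda\to\infty$ and $\int^\infty1/\psi_*\le\sum_i\int^\infty1/\psi_i<\infty$. So the solution of $v'=\kappa v-\psi_*(v)$, $v(0)=\lambda$, satisfies $v(t)\le\bar v(t)<\infty$ uniformly in $\lambda$, for each $t>0$. For this $v$, (5) is nonnegative. Letting $\lambda\to\infty$ gives

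$$\mathbb P(S(t)>0,\ t<\tau_R)\le\bar v(t)S(0).$$

Together with (6), this proves (b) and (c).

For (d), take $S=X_i$ and $v'=-\kappa v-\psi_i(v)$, $v(0)=\lambda$. Now (5) is nonpositive, so $\mathbb P(X_i(t)=0,\ t<\tau_R)\le e^{-v(t)x_i}$. Since $\psi_i(u)\ge cu$ for $u\ge1$ and $i$ is not Grey, $v(t)\to\infty$ as $\lambda\to\infty$. ∎

## 3. Reachability

In Sections 3–5 we assume that $X$ does not explode.

Fix a window length $\ell>0$. For each species we define a way of pushing it upward.

- If $n_i\ne0$, choose $z_i>0$ in the support of $n_i$, and put $\pi_i=n_i$ and $\rho_i=\mathbf 1_{[0,\infty)}$.
- If $n_i=0$, so that $\sigma_i>0$, put $z_i=1$, $\pi_i=\delta_1$ and $\rho_i(t)=(2t/\ell)^+\wedge1$.

Given $x\in E$, types $i_1,\dots,i_m$, sizes $\zeta_k>0$ and times $s\in\mathcal C=(0,\ell/2)^m$, define the control

$$J(t)=x+\sum_{k=1}^m\zeta_k\,\rho_{i_k}\big(t-(k-1)\ell-s_k\big)e_{i_k},\qquad 0\le t\le T=m\ell.\tag{7}$$

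Let $X^J$ be the controlled process, killed when it leaves $E$ or explodes.

**Lemma 5.** *If $Q_T(x,B)=0$, then $\mathbb P(X^J(T)\in B)=0$ for $ds\otimes\prod_k\pi_{i_k}(d\zeta_k)$-almost every $(s,\zeta)$.*

*Proof.* Absolute continuity of kernels is preserved under composition. So it suffices to treat one window, of type $i$.

If $n_i=0$, the control is a bounded drift in a coordinate with a Brownian part. Apply Girsanov's theorem up to the exit times from compact subsets of $E$.

If $n_i\ne0$, count the jumps of $X_i$ before time $\ell/2$ on the null event $\{X(\ell)\in B,\ \ell<\tau\}$. The compensation formula gives

$$0=\int_0^{\ell/2}ds\int n_i(d\zeta)\,\mathbb E_x\big[X_i(s)\,Q_{\ell-s}(X(s)+\zeta e_i,B);\ s<\tau\big].$$

Since $X_i(s)>0$ before $\tau$, the claim follows. ∎

For $x,y\in E$ and $t\ge0$, write $x\Rightarrow_ty$ if the following holds. For each neighbourhood $O$ of $y$, we have $Q_s(x',O)>0$ for all $x'$ near enough to $x$ and all $s>0$ near enough to $t$. By the Markov property this relation is transitive, and the times add.

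Call $\theta\in\mathbb R^d$ *admissible* if $\theta_i=-\int z\,n_i(dz)$ whenever $Z_i$ has finite variation. Let $\phi_t^\theta$ be the flow of the vector field $(b_i(x)+\theta_ix_i)_i$.

**Lemma 6.** *Let $x\in E$.*

*(a) $x\Rightarrow_0x+z_ie_i$.*

*(b) If $\theta$ is admissible, then $x\Rightarrow_t\phi^\theta_t(x)$ as long as the flow stays in $E$.*

*(c) If $y\in E$ differs from $x$ only in Grey coordinates, then $x\Rightarrow_0y$. If all species are Grey, then $Q_t(x,\cdot)$ has full support in $E$ for every $t>0$.*

*Proof.* (a) Take one window of small length, a starting point near $x$, and $\zeta$ near $z_i$. The controlled process ends near $x+z_ie_i$ with probability at least $1/2$. Apply Lemma 5.

(b) We use the multiparameter Lamperti representation; see [15, Chapter 6]. On an extension of the probability space there are independent copies of the $Z_i$ such that, until $X$ leaves a given compact subset of $E$,

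$$X_i(t)=X_i(0)+\int_0^tb_i(X)\,ds+Z_i\Big(\int_0^tX_i\,ds\Big).$$

Each process $Z_i(a)-\theta_ia$ either has infinite variation or is a driftless subordinator. Such a Lévy process stays in any neighbourhood of zero, on any bounded interval, with positive probability [16]. When this happens for all $i$, Gronwall's inequality keeps $X$ as close as we wish to the flow.

(c) A Grey species $i$ has infinite variation, so $\theta_i$ is arbitrary. Take $\theta_i=s^{-1}\log(y_i/x_i)$ in the Grey coordinates, and keep the other coordinates of $\theta$ fixed. Then $\phi_s^\theta(x')\to y$ as $s\to0$ and $x'\to x$, so (b) gives $x\Rightarrow_0y$.

If all species are Grey, then $x\Rightarrow_s\phi_s^\theta(x)\Rightarrow_0x$ for small $s$. By transitivity, $x\Rightarrow_ty$ for all $t$ and $y$. ∎

**Lemma 7.** *Suppose that the system is self-limiting, and let $x,x'\in E$. There are $\delta>0$ and a nonempty open set all of whose points $y$ satisfy $x\Rightarrow_\delta y$ and $x'\Rightarrow_\delta y$.*

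*Proof.* Fix an admissible $\theta$. The corresponding vector field also satisfies (3). Choose $\eta\in(0,1/2)$ with $3\eta$ smaller than every coordinate of $x$ and $x'$. Choose $\delta$ so that the flow moves $x$ and $x'$ by less than $\eta$ during $[0,2\delta]$.

Let $M_1,\dots,M_d$ be large, and let $(w,u)\in\mathcal B=[0,2\delta]\times\prod_i[M_i-2,M_i+2]$. Starting at $x$, follow the flow for time $w$. Then, for $i=1,\dots,d$, perform stage $i$:

1. Make $k_i$ jumps $z_ie_i$, where $k_i$ is fixed by $x_i+k_iz_i\in[M_i+5,M_i+5+z_i)$.
2. Follow the flow until coordinate $i$ equals $u_i$.

In stage $i$, coordinate $i$ must descend by a distance between $2$ and $8+z_i$. The other coordinates lie in a compact subset of $(0,\infty)^{d-1}$ determined by $x$ and $M_1,\dots,M_{i-1}$. By (3), we can choose $M_1,\dots,M_d$ successively so that each stage lasts less than $\delta/d$ and moves each other coordinate by less than $\eta/d$. We make one choice that works for both $x$ and $x'$.

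Let $\Psi(w,u)$ be the pair consisting of the total time and the endpoint. It is continuous because each level $u_i$ is crossed transversally. It differs from $(w,u)$ by at most $\delta$ in the first coordinate and by at most $1$ in each other coordinate.

For $y\in\prod_i[M_i-1,M_i+1]$, the map $v\mapsto(\delta,y)+v-\Psi(v)$ therefore sends $\mathcal B$ into itself. By Brouwer's theorem, $\Psi(v)=(\delta,y)$ for some $v$. Lemma 6 gives $x\Rightarrow_\delta y$, and likewise $x'\Rightarrow_\delta y$. ∎

## 4. Smoothing by arbitrary branching noise

**Proposition 8.** *Suppose that the system is self-limiting. For every $x\in E$ there is a rational $t>0$ such that $P_t(x,\cdot)$ is not singular with respect to Lebesgue measure.*

*Proof.* Suppose instead that one Lebesgue-null Borel set $\mathcal N$ carries $P_t(x,\cdot)$ for all rational $t>0$.

**Step 1: choice of the control.** Put $\Phi(y)=(y,b(y))\in\mathbb R^{2d}$. Consider finite sequences $y_0=x$, $y_k=y_{k-1}+z_{i_k}e_{i_k}$. Choose one, of length $m$, for which the increments $\Phi(y_k)-\Phi(y_{k-1})$ span a space of maximal dimension.

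Suppose that $(p,p')$ is orthogonal to this space. By maximality, $p\cdot y+p'\cdot b(y)$ is constant on each set $y_m+\mathbb Nz_ie_i$. Dividing by $b_i(y)$ and using (3) gives $p'_i=0$. Thus $p'=0$, and then $p=0$. So the increments span $\mathbb R^{2d}$.

They still span when the sizes $z_{i_k}$ are replaced by nearby sizes $\zeta_k$. By Lemma 5 we can fix such sizes, and redefine the $y_k$ accordingly, so that the following holds for every rational $\ell$ and almost every $s\in\mathcal C$:

$$\text{almost surely, }X^J\text{ is killed by time }T\text{ or }X^J(T)\in\mathcal N.\tag{8}$$

Delaying the $k$th push exchanges time spent at $y_k$ for time spent at $y_{k-1}$. Hence

$$\int_0^T\Phi(J(t))\,dt=\text{const}+\Lambda s,\tag{9}$$

where $\Lambda$ has columns $\Phi(y_{k-1})-\Phi(y_k)$. The matrix $\Lambda$ has rank $2d$ and does not depend on $\ell$.

**Step 2: an approximating system.** Let $\varepsilon>0$ be small. Choose $\chi\in C_c^\infty(\mathbb R)$ with $|\chi|\le\varepsilon$ and $\chi(u)=u$ for $|u|\le\varepsilon/2$. Put $Z_i^n(a)=Z_i(\Pi_i(na)/n)$, where the $Z_i$ and the unit Poisson processes $\Pi_i$ are all independent. Then $Z_i^n$ is a compound Poisson process with generator

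$$\mathcal L_i^nf=n\int_0^{1/n}\mathbb E\,\mathcal L_if(\cdot+Z_i(a))\,da.$$

In particular $\|\mathcal L_i^nf\|_\infty\le C\|f\|_{C_b^2}$, and $\mathcal L_i^nf\to\mathcal L_if$ uniformly for $f\in C_c^\infty$.

Put $\xi_i=\chi(Z_i^n)$ and $\xi(\alpha)=(\xi_i(\alpha_i))_i$. Solve

$$Y=H+\xi(\alpha),\qquad H=J+\beta,\qquad\alpha'=Y,\qquad\beta'=b(Y),\qquad\alpha(0)=\beta(0)=0.\tag{10}$$

Thus $\alpha$ is the vector of clocks and $\beta$ is the integrated drift.

In the rest of this proof, $C$ and $c$ do not depend on $\varepsilon,\ell,n,s$, while $C_\varepsilon$ may also depend on $\varepsilon$. After fixing $\varepsilon$, we take a rational $\ell$ so small that $(1+C_\varepsilon)T\le\varepsilon$ for each of the finitely many constants $C_\varepsilon$ below.

We have $|Y-J|\le C\varepsilon$. So every point at which we evaluate $b$ lies in a fixed compact box in $E$. Also $c\le\alpha_i'\le C$, and $H$ has total variation at most $C$. Since $\xi$ is piecewise constant, (10) is solved uniquely as an ordinary differential equation between jumps.

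By (9), $(\alpha,\beta)(T)=\text{const}+\Lambda s+R(s)$, where $R(s)=\int_0^T[\Phi(Y)-\Phi(J)]\,dt$.

**Step 3: the main estimate.** We claim that

$$\mathbb E|R(s)-R(\tilde s)|\le C\varepsilon|s-\tilde s|\qquad(s,\tilde s\in\mathcal C).\tag{11}$$

Tildes refer to the solution with parameter $\tilde s$ and the same paths $Z_i^n$. Set

$$h=|s-\tilde s|,\qquad D=\alpha-\tilde\alpha,\qquad\Xi=\sup_{t\le T}\big(|D|+|\beta-\tilde\beta|\big),$$

$$\Delta=\xi(\alpha)-\xi(\tilde\alpha),\qquad\Theta(t)=\int_0^t\Delta=D(t)-\int_0^t(H-\tilde H).$$

Note that $\int_0^T|J-\tilde J|\le Ch$.

*(3a) The integral of $\Delta$.* Work in one coordinate and drop its index. Put $q(H,a)=H/(H+\xi(a))$, so that $|q-1|+|\partial_Hq|\le C\varepsilon$. Define

$$\Gamma(t)=\int_{\tilde\alpha(t)}^{\alpha(t)}q(H(t),a)\,da.$$

The motion of the two endpoints contributes to $\Gamma'$ exactly

$$q(H,\alpha)\big(H+\xi(\alpha)\big)-q(H,\tilde\alpha)\big(\tilde H+\xi(\tilde\alpha)\big)=q(H,\tilde\alpha)(H-\tilde H).$$

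The motion of $H$, including its jumps, changes $\Gamma$ by at most $C\varepsilon\Xi$ in total. Moreover $|\Gamma-D|\le C\varepsilon\Xi$. Therefore, pathwise,

$$\sup_{t\le T}|\Theta(t)|\le C\varepsilon(h+\Xi).\tag{12}$$

*(3b) A common filtration.* Put $\hat\alpha_i=\alpha_i\vee\tilde\alpha_i$, $\check\alpha_i=\alpha_i\wedge\tilde\alpha_i$ and $U=\xi(\hat\alpha)$. Use the filtration that reveals each path $Z_i^n$ up to the leading clock $\hat\alpha_i(t)$. Both solutions are adapted to it.

Between successive discoveries of a new jump by a leading clock, both solutions evolve deterministically given the revealed paths. By lack of memory, the processes $Z_i^n(\hat\alpha_i(t))$ have no common jumps, and the $i$th one jumps according to $\hat\alpha_i'(t)\mathcal L_i^n$.

Consequently, a $C_b^2$ function of these processes has drift and predictable bracket whose densities are bounded in terms of its $C_b^2$ norm, uniformly in $n$. For $U$ the bound is $C_\varepsilon$.

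*(3c) The integral of $|\Delta|^2$.* Again work in one coordinate, and consider

$$\mathcal E(t)=\int_{\check\alpha(t)}^{\hat\alpha(t)}\big(U(t)-\xi(a)\big)^2\,da\ge0.$$

Between jumps of $U$ we have $\mathcal E'=-\check\alpha'\Delta^2\le-c\Delta^2$. When $U$ jumps by $z$, the process $\mathcal E$ jumps by

$$|D|z^2+2z\int_{\check\alpha}^{\hat\alpha}\big(U(t-)-\xi(a)\big)\,da.$$

The coefficients of $z^2$ and $z$ are predictable and bounded by $C|D|$. Take expectations, using (3b) and $\mathcal E(0)=0$, and sum over coordinates. This gives

$$\mathbb E\int_0^T|\Delta|^2\,dt\le C_\varepsilon\,\mathbb E\int_0^T|D|\,dt\le\varepsilon\,\mathbb E\Xi.\tag{13}$$

*(3d) The drift.* Let $G=\nabla b(H+U)$ be the Jacobian matrix. Each $U_i$ equals $\xi_i(\alpha_i)$ or $\xi_i(\tilde\alpha_i)$, so Taylor's formula gives

$$b(H+\xi(\alpha))-b(H+\xi(\tilde\alpha))=G\Delta+O(|\Delta|^2).$$

Since $|\beta|+|\xi|\le C\varepsilon$, we also have

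$$b(H+\xi(\tilde\alpha))-b(\tilde H+\xi(\tilde\alpha))=b(J)-b(\tilde J)+O\big(\varepsilon|J-\tilde J|+|\beta-\tilde\beta|\big).$$

By (3b) and $b\in C^3$, the process $G$ is the sum of a process of total variation at most $C+C_\varepsilon T\le C$ and a martingale with predictable bracket at most $C_\varepsilon T\le1$. Integrate by parts:

$$\int_0^tG\Delta=G(t)\Theta(t)-\int_0^t(dG)\,\Theta.$$

Lenglart's inequality $\mathbb E\sup|M|\le3\,\mathbb E\langle M\rangle^{1/2}$ and (12) now give

$$\mathbb E\sup_{t\le T}\Big|\int_0^tG\Delta\Big|\le C\,\mathbb E\sup_{t\le T}|\Theta|\le C\varepsilon(h+\mathbb E\Xi).\tag{14}$$

*(3e) Closing the estimate.* Put

$$\mathcal R(t)=(\alpha,\beta)(t)-(\tilde\alpha,\tilde\beta)(t)-\int_0^t[\Phi(J)-\Phi(\tilde J)].$$

Its first block equals $\Theta+\int(\beta-\tilde\beta)$ and is bounded by (12). Its second block is bounded by the two expansions in (3d), together with (13) and (14). Thus $\mathbb E\sup|\mathcal R|\le C\varepsilon(h+\mathbb E\Xi)$.

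On the other hand, $\Xi$ is bounded and $\Xi\le Ch+\sup|\mathcal R|$. For small $\varepsilon$ we conclude that $\mathbb E\sup|\mathcal R|\le C\varepsilon h$. This proves (11).

**Step 4: a density bound.** Apply Fatou's lemma to the $L^1$ norms of the difference quotients of $R$. By (11), $R$ almost surely has bounded variation on $\mathcal C$, and its total variation satisfies

$$\mathbb E\,|\nabla R|(\mathcal C)\le C\varepsilon\operatorname{Leb}(\mathcal C).$$

We use the Lipschitz approximation of BV functions [17, §6.6.2]. For each $\lambda>0$, it says that $R$ is $\lambda$-Lipschitz on a set $\mathcal C'\subset\mathcal C$ with

$$\operatorname{Leb}(\mathcal C\setminus\mathcal C')\le C\lambda^{-1}|\nabla R|(\mathcal C).$$

By scaling, the constant does not depend on the side of the cube.

Complete $\Lambda$ to an invertible linear map $(\Lambda,\Lambda')$ of $\mathbb R^m$, and let $\lambda=1/(2\|(\Lambda,\Lambda')^{-1}\|)$. For fixed paths $Z^n$, the map

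$$s\mapsto\big(\alpha(T),\beta(T),\Lambda's\big)$$

is then injective on $\mathcal C'$, has a $C$-Lipschitz inverse, and takes values in a fixed bounded box.

Now $Y(T)=y_m+\beta(T)+\xi(\alpha(T))$. Let $O\subset\mathbb R^d$ be open. The points $(\alpha,\beta,w)$ of the box with $y_m+\beta+\xi(\alpha)\in O$ form a set of measure at most $C\operatorname{Leb}(O)$. This follows by integrating first in $\beta$, and needs no regularity of $\xi$. Hence, uniformly in $n$,

$$\int_{\mathcal C}\mathbb P(Y(T)\in O)\,ds\le C\varepsilon\operatorname{Leb}(\mathcal C)+C\operatorname{Leb}(O).\tag{15}$$

**Step 5: passage to the limit.** Fix $s$, restore the index $n$, and put $u_i^n=Z_i^n(\alpha_i^n)$. The process $(u^n,\beta^n)$ has generator

$$\sum_iY_i\mathcal L_i^n+b(Y)\cdot\nabla_\beta,\qquad Y=J(t)+\beta+\chi(u),$$

where $\mathcal L_i^n$ acts on $u_i$. The coefficients are bounded and continuous in $(u,\beta)$. Compact containment holds because the clocks are bounded and $Z^n$ converges in law. So the sequence is tight [15, §3.9], and each limit solves the martingale problem with $\mathcal L_i$ in place of $\mathcal L_i^n$.

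In such a limit, $u$ leaves $[-\varepsilon/2,\varepsilon/2]^d$ by time $T$ with probability at most $C_\varepsilon T\le\varepsilon$. Until it does, $Y=J+\int b(Y)+u$ is a weak solution of the controlled equation and stays in $E$. Uniqueness and the portmanteau theorem give, for open $O$,

$$\mathbb P\big(X^J\text{ is killed by }T\text{ or }X^J(T)\in O\big)\le\varepsilon+\liminf_n\mathbb P(Y^n(T)\in O).$$

Integrate over $s$, and use Fatou's lemma and (15). Then take open sets $O\supset\mathcal N$ with measure tending to zero. By (8) we obtain $1\le C\varepsilon$, which is false for small $\varepsilon$. ∎

## 5. Proof of Theorem 2

If (H) fails for species $i$, then both $\{x_i=0\}$ and $\{x_i>0\}$ are invariant, by Lemma 4. So (4) fails, and so does uniform ergodicity. From now on assume (H).

An immigrating species is almost surely positive at almost every time. Indeed, Dynkin's formula for $e^{-\lambda x_i}$ gives

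$$\Big|\mathbb E\int_0^{t\wedge\tau_R}e^{-\lambda X_i}\Big(X_i\frac{\psi_i(\lambda)}\lambda-b_i(X)\Big)ds\Big|\le\frac1\lambda.$$

Since $\psi_i(\lambda)\le C\lambda^2$ for $\lambda\ge1$, dominated convergence as $\lambda\to\infty$ yields

$$\gamma_i\,\mathbb E\int_0^{t\wedge\tau_R}\mathbf 1_{\{X_i=0\}}\,ds=0.\tag{16}$$

**Case 1: all species immigrate.** Call a nonempty open set $O\subset E$ *good* if $\sup_{y,y'\in O}\|P_t(y,\cdot)-P_t(y',\cdot)\|<1$ for some $t$. We claim that every nonempty open subset of $E$ contains a good set. For Grey species this follows from Lemma 4(b).

In the self-limiting case, take rationals $t,c>0$ and a rational ball $B$. Let $\mathcal A_{t,c,B}$ be the set of $y\in E$ such that

$$P_t(y,dz)\ge c\,g(z)\,dz\quad\text{for some $g$ with }0\le g\le\mathbf 1_B,\quad\int g\ge\tfrac23\operatorname{Leb}(B).$$

This set is closed in $E$, by Lemma 4(a) and weak-* compactness in $L^\infty$. By Proposition 8 and Lebesgue's density theorem, these countably many sets cover $E$. By Baire's theorem, every nonempty open subset of $E$ contains a ball lying in one of them. Any two points of $\mathcal A_{t,c,B}$ have transition laws with common mass at least $c\operatorname{Leb}(B)/3$. This proves the claim.

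Now let $x,x'\in\mathbb R_+^d$. By (16), there is a time at which both laws are carried by $E$. Choose a point of $E$ in the support of each. Apply Lemma 7, or Lemma 6(c) in the Grey case, to these two points. Together with the claim, this gives a time $t$ and a good set $O$ with $P_t(x,O)>0$ and $P_t(x',O)>0$.

The function $P_t(\cdot,O)$ is lower semicontinuous. Hence, at some later time, the total variation distance is bounded away from $1$ on a neighbourhood of $(x,x')$. This distance is nonincreasing in time, so a finite cover of $K\times K$ gives (4).

**Case 2: $I_0\ne\emptyset$.** By Lemma 4(c), $F$ has an open neighbourhood $O$ in $\mathbb R_+^d$ on which $P_1(\cdot,F)\ge1/2$.

Fix $x$ and discard the species with $\gamma_i=x_i=0$. By (16) and right-continuity, there is a time at which all remaining species are positive with positive probability. Lemma 6(c), applied to this subsystem, then gives $P_t(x,O)>0$ for some $t$.

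Lower semicontinuity, compactness and the fact that $F$ is absorbing give $\inf_{x\in K}P_t(x,F)>0$ for some $t$. The laws $P_t(x,\cdot)$, $x\in K$, are tight by Lemma 4(a). So $F$ can be replaced here by a compact subset of $F$. On $F$, property (4) holds by Case 1, or trivially if $F=\{0\}$. The Markov property now gives (4) on $K$.

**Consequences.** If $\inf_x\mathbb P_x(|X(t)|\le R)>0$, then (4) gives $\sup_{x,x'}\|P_{t'}(x,\cdot)-P_{t'}(x',\cdot)\|<1$ for some $t'$. So $P_{t'}$ is a strict contraction in total variation, and uniform ergodicity follows. The converse is immediate. This proves (i).

Harris' theorem, in the form of [18, Theorem 1.5], states that $P_tV\le Ce^{-ct}V+C$, together with (4) on the sublevel sets of $V$, implies the bound in (ii). ∎

## 6. Coming down from infinity

**Lemma 9.** *Let $V\ge1$ be $C^2$ and tend to infinity. If $LV\le C-cV^{1+p}$ with $p>0$, then $X$ does not explode and $\mathbb E_xV(X(t))\le(cpt)^{-1/p}+Ct$.*

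*Proof.* The bound $LV\le C$ excludes explosion. The function $f_t(v)=(v^{-p}+cpt)^{-1/p}$ is concave in $v$. It satisfies $0\le f_t'\le1$ and $\partial_tf_t=-cv^{1+p}f_t'$. Hence $(\partial_s+L)f_{t-s}(V)\le C$. Apply Itô's formula and Fatou's lemma. ∎

Condition (B) says that $-A$ is strictly semimonotone. We use two standard facts [12, §3.9]:

- (B) passes to the transpose and to principal submatrices.
- If the principal submatrix $A_I$ satisfies (B), there is an $m\in(0,\infty)^I$ with $\sum_{i\in I}m_ia_{ij}<0$ for every $j\in I$.

Write $\dot f=\sum_ix_i(Ax)_i\partial_if$. Let $\Sigma_k$ be the set of $x\in\mathbb R_+^d$ with $|x|=1$ and at most $k$ nonzero coordinates.

**Lemma 10.** *Suppose that all principal submatrices of size at most $k$ satisfy (B), where $k\ge1$. Then there is a homogeneous polynomial $p_k$, of some degree $q$ and with nonnegative coefficients, such that $p_k\ge\sum_ix_i^q$ on $\mathbb R_+^d$ and $\dot p_k<0$ on $\Sigma_k$.*

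*Proof.* For $1\le|I|\le k$, choose vectors $m^I$ as above, with positive integer entries and a common sum $q$. The monomial $x^{m^I}$ has derivative $x^{m^I}(m^I\cdot Ax)$. This is negative when $x$ has support $I$, and it vanishes when the support of $x$ does not contain $I$.

Start with $p_1=\sum_ix_i^q$. Suppose that $\dot p_{j-1}<0$ on $\Sigma_{j-1}$, and hence on a neighbourhood of it. The derivative of $\sum_{|I|=j}x^{m^I}$ is zero on $\Sigma_{j-1}$ and negative on $\Sigma_j\setminus\Sigma_{j-1}$. By compactness, $p_j=p_{j-1}+M\sum_{|I|=j}x^{m^I}$ has the required property for large $M$. ∎

**Proof of Theorem 1(a) and (b).** Assume (B) and put $V=(1+p_d)^{1/q}$. This function is increasing in each coordinate and has bounded first and second derivatives. It satisfies $1\vee\max_ix_i\le V\le C(1+|x|)$. Since $\dot p_d\le-c|x|^{q+1}$ and $|\mathcal L_iV|\le C$,

$$LV\le C-cV^2.\tag{17}$$

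Lemma 9 and the Markov property give the first assertion of (a). Condition (B) forces $a_{ii}<0$, so every subsystem is self-limiting. Part (b) now follows from Theorem 2(i).

Suppose next that (B) fails and $\gamma=0$. By passing to a minimal subsystem for which it fails, we may assume that all proper principal submatrices satisfy (B). Since $A^{\mathsf T}$ fails (B), there is a probability vector $m$ with $(A^{\mathsf T}m)_j\ge0$ on its support. By minimality, $m$ has full support. So $g=\prod_ix_i^{m_i}$ satisfies $\dot g\ge0$ on $E$.

Put $U=p_{d-1}^{1/q}$, or $U=x$ if $d=1$, and let $\varrho=U/g\ge1$. For $d\ge2$, $\dot U<0$ near the boundary of the simplex, while $\varrho$ is bounded away from that boundary. So in all cases there is a $\varrho_0$ such that $\dot\varrho\le0$ on $\{\varrho>\varrho_0\}$.

Let $\eta$ be smooth, positive and nondecreasing, constant on $[0,\varrho_0]$, and equal to the identity near infinity. Define

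$$f=g^{-\epsilon}\eta(\varrho),\qquad\epsilon=\min_im_i.$$

Then $\dot f\le0$. From $g\le x_i^{m_i}U^{1-m_i}$ we get $x_i\ge g\varrho^{-1/\epsilon}$, and hence $f\ge c(\min_ix_i)^{-\epsilon}$.

The function $f$ is comparable to $Ug^{-1-\epsilon}$, and it satisfies

$$x_i|\partial_if|+x_i^2|\partial_i^2f|\le Cf,\qquad f(x+ze_i)\le C(1+z/x_i)f(x).$$

Therefore $x_i|\mathcal L_if|\le Cf\big[x_i^{-1}+\int(z\wedge z^2/x_i)\,n_i(dz)\big]$. It follows that $Lf\le Cf$ on $\{\min_ix_i\ge1\}$.

Start from $(M,\dots,M)$ and stop when the smallest coordinate falls to $R\ge1$. The supermartingale inequality gives $\mathbb P(|X(t)|\le R)\le Ce^{Ct}(R/M)^\epsilon$. This tends to zero as $M\to\infty$. ∎

**Proof of Corollary 3.** (a) In the notation of [1], the drift is

$$\big(\gamma_1+a_1x-b_1x^{\alpha_1},\ \gamma_2+a_2y+kxy-b_2y^{\alpha_2}\big),\qquad b_i,\gamma_i>0.$$

It is self-limiting. Put $w=(1+y)^\epsilon$ and $V=x+w$. By concavity,

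$$LV\le CV-b_1x^{\alpha_1}+|k|xw-cw^{1+(\alpha_2-1)/\epsilon}.$$

For small $\epsilon$, Young's inequality gives $LV\le C-cV^{\alpha_1}$. Apply Lemma 9 and Theorem 2(i).

(b) Rescale the coordinates so that $k_1=k_2=1$. Take $V=x+y/2+xe^{-\lambda y}$, where $\lambda\gamma_2=a+e(a+1)$. Then

$$LV\le C-\frac{my}2+x\Big\{a-\frac y2+e^{-\lambda y}\big[-e(a+1)+y(\lambda m+\psi_2(\lambda)-\lambda x)\big]\Big\}.$$

The expression in braces is bounded above. For large $x$ it is at most $-1$, as one checks separately for $y\le1/\lambda$, for $y\ge2(a+1)$, and on the compact range between them. So $LV\le C-cV$. This excludes explosion, and Theorem 2(ii) applies. ∎

## 7. Proof of Theorem 1(c)

Assume (B) and $\gamma=0$. The boundary is absorbing, so $Q_t(x,\cdot)$ is the restriction of $P_t(x,\cdot)$ to $E$. Put $u_t=Q_t1$.

### Necessity

Suppose that the set $I$ of non-Grey species is nonempty. Let $x^\epsilon$ have coordinates $\epsilon$ on $I$ and $1$ elsewhere, and fix $t$.

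Species in $I$ never vanish. By Lemma 4(a), and Lemma 6(c) for the Grey subsystem, $\liminf_{\epsilon\to0}u_t(x^\epsilon)>0$. But $Q_t(x^\epsilon,K)\to0$ for every compact $K\subset E$, since the limiting process stays on the boundary. So the distance from the conditioned law to any fixed probability on $E$ tends to $1$.

### Sufficiency

Let all species be Grey. By Theorem 1(b) the laws converge to $\delta_0$ in total variation, so $\tau<\infty$ almost surely. By Lemmas 4(b) and 6(c), $Q_t(x,\cdot)$ has full support and is continuous in $x$ in total variation.

By [8, Theorem 2.1], uniform quasi-ergodicity holds if some probability $\nu_0$ on $E$ satisfies:

- **(A1)** $Q_{t_0}(x,\cdot)\ge c\,u_{t_0}(x)\,\nu_0$ for some $t_0$ and all $x\in E$;
- **(A2)** $\nu_0(u_t)\ge c\sup_Eu_t$ for all $t$.

**Step 1: two Lyapunov functions.** Let $V$ be as in (17). We use the product rule $\mathcal L_i(fh)=f\mathcal L_ih+h\mathcal L_if+\Gamma_i(f,h)$, where

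$$\Gamma_i(f,h)=2\sigma_i\,\partial_if\,\partial_ih+\int\delta_zf\,\delta_zh\;n_i(dz),\qquad\delta_zf=f(\cdot+ze_i)-f.$$

First take $f=V^{-p}$ and $h=\prod_ix_i$. Convexity and (17) give $Lf\ge p(cV-C)f$. Also $Lh\ge-CVh$. Since $|\delta_zf|\le C_p(z\wedge1)f$ and $x_i\delta_zh=zh$, we have $x_i|\Gamma_i|\le C_pfh$. So for a large fixed $p\ge d$, the bounded function $\varphi=V^{-p}\prod_ix_i$ satisfies $L\varphi\ge-C_0\varphi$. As $\varphi$ vanishes on the boundary,

$$Q_t\varphi\ge e^{-C_0t}\varphi.\tag{18}$$

Next take $f=V^{1/2}$ and $h=\prod_ih_i(x_i)^{\epsilon_i}$. Here each $h_i$ is smooth, concave and increasing with $h_i(0)=0$, and the $\epsilon_i\ge0$ have sum $\epsilon\le1/2$. Then $Lf\le(C-cV)f$, and

$$0\le x_i\partial_ih\le\epsilon_ih,\qquad0\le x_i\delta_zh\le(z\wedge\sqrt{x_iz})\,h,\qquad0\le\delta_zf\le C(z\wedge\sqrt z)\,f.$$

Hence $|b\cdot\nabla h|\le C\epsilon Vh$ and $x_i\Gamma_i\le CV^{1/2}fh$. For a small fixed $\epsilon$ we obtain, with constants independent of the $h_i$,

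$$L(fh)\le(C-cV)fh+f\sum_ix_i\mathcal L_ih.\tag{19}$$

Apply (19) to $w=V^{1/2}\prod_ix_i^{\epsilon/d}$. For $0<a<1$, both $1+ay-(1+y)^a$ and $e^{-y}-1+y$ are comparable to $y\wedge y^2$. So $\mathcal L_ix_i^a\le-c\,\psi_i(1/x_i)\,x_i^a$. After increasing $C_0$ if necessary,

$$Lw\le\Big(C_0-cV-c\sum_ix_i\psi_i(1/x_i)\Big)w.\tag{20}$$

Now apply (19) to $h(s,x)=(1-e^{-v(1-s)x_i})^\epsilon$, where $v'=-\psi_i(v)$ and $v(0)=\lambda$. The operator $\partial_s+x_i\mathcal L_i$ annihilates $1-e^{-v(1-s)x_i}$. By concavity $(\partial_s+x_i\mathcal L_i)h\le0$, and therefore $(\partial_s+L)(fh)\le Cfh$.

By Grey's condition, $v(1)$ is bounded as $\lambda\to\infty$. Itô's formula and Fatou's lemma give $u_1\le CV^{1/2}x_i^\epsilon$. Taking the geometric mean over $i$ yields

$$u_1\le Cw.\tag{21}$$

**Step 2: the conditioned process enters a compact set.** Put

$$\omega(\lambda)=\lambda\wedge\min_i\frac{\psi_i(\lambda)}\lambda,\qquad\rho=\max(V,1/x_1,\dots,1/x_d),\qquad N=p+d+1.$$

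The function $\omega$ is nondecreasing, and Grey's condition gives $\int^\infty d\lambda/(\lambda\omega(\lambda))<\infty$. We have $\rho^{1/2}\le w/\varphi\le\rho^N$. By (20), $Lw\le(C_0-c\,\omega(\rho))w$.

Put $\lambda_k=c\,\omega(2^{k/N})-C_0$. By the integral test there is a $k_0$ such that $\lambda_k\ge3C_0$ for $k\ge k_0$ and $\sum_{k\ge k_0}4/\lambda_k\le1$. Considering separately the sets $\{w>2^k\varphi\}$ and $\{w\le2^k\varphi\}$, we get

$$Lw\le-\lambda_kw+2^k(\lambda_k+C_0)\varphi\qquad(k\ge k_0).$$

Localizing in compact subsets of $E$ and using Fatou's lemma gives

$$Q_{t+s}w\le e^{-\lambda_ks}Q_tw+2^k(\lambda_k+C_0)\int_0^se^{-\lambda_k(s-a)}Q_{t+a}\varphi\,da.$$

Fix $x$ and put $m(t)=Q_tw(x)/Q_t\varphi(x)$. Dividing by $Q_{t+s}\varphi$ and using (18), we obtain

$$m(t+s)\le e^{-\lambda_ks/2}m(t)+2^{k+1}.$$

So if $m(t)\le2^{k+3}$, then $m\le2^{k+2}$ from time $t+4/\lambda_k$ onward. Iterating downward in $k$ gives $m(1)\le2^{k_0+2}$ for every $x$.

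Choose a compact $K\subset E$ outside which $\varphi\le2^{-k_0-3}w$. Then $Q_1w\le CQ_1(\cdot,K)+\frac12Q_1w$. With (21), this gives

$$u_2=Q_1u_1\le CQ_1w\le CQ_1(\cdot,K).\tag{22}$$

**Step 3: condition (A1).** The measures $Q_1(x,\cdot)$ are mutually equivalent. Indeed, if $Q_1(x,B)=0$, then the continuous function $Q_{1/2}(\cdot,B)$ vanishes on the support of $Q_{1/2}(x,\cdot)$, which is all of $E$.

So these measures have a jointly measurable positive density $q(x,y)$ with respect to one probability $\mu$. Choose $\eta>0$ with $\mu^{\otimes2}(q<\eta)<1/16$. The sets

$$B_1=\{x:\mu(q(x,\cdot)<\eta)<1/4\},\qquad B_2=\{z:\mu(q(\cdot,z)<\eta)<1/4\}$$

have $\mu$-measure at least $3/4$. On $B_1\times B_2$, the density of $Q_2$ is at least $\eta^2/2$.

Put $\nu_0=\mu(\cdot\mid B_2)$. The function $Q_1(\cdot,B_1)$ is continuous and positive, so it is bounded below on $K$. By (22),

$$Q_4(x,\cdot)\ge c\,Q_1(x,K)\,\nu_0\ge c\,u_2(x)\,\nu_0\ge c\,u_4(x)\,\nu_0.$$

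**Step 4: condition (A2).** By (22), $u_3\ge(\min_Ku_2)\,Q_1(\cdot,K)\ge c_1u_2$ for some $c_1>0$. Hence $u_{t+1}\ge c_1u_t$ for $t\ge2$.

Put $a_t=\sup_Eu_t$ and let $t\ge3$. Then $u_t\le a_{t-1}u_1\le c_1^{-1}a_tu_1$. So for every compact $K'\subset E$,

$$c_1a_t\le a_{t+1}\le\sup_{K'}u_t+c_1^{-1}a_t\sup_EQ_1(\mathbf 1_{E\setminus K'}u_1).$$

By Theorem 1(a) and (21), the last supremum is at most

$$C/R+C\sup\{w(y):y\in E\setminus K',\ |y|\le R\}.$$

Choose $R$, and then $K'$, to make this at most $c_1^2/2$. Then $\sup_{K'}u_t\ge c_1a_t/2$.

The functions $u_t/a_t=Q_1(u_{t-1}/a_t)$, $t\ge3$, are equicontinuous, because $u_{t-1}/a_t\le1/c_1$. Cover $K'$ by finitely many nonempty open sets $O_j$ on which they oscillate by at most $c_1/4$. For each $t\ge3$, we have $u_t\ge c_1a_t/4$ on one of these sets. Therefore

$$\nu_0(u_t)\ge\nu_0(Q_1u_t)\ge\frac{c_1a_t}4\min_j\nu_0Q_1(O_j),$$

and the minimum is positive by full support. For $t\le3$, use $\nu_0(u_t)\ge\nu_0(u_3)>0$. This proves (A2) and completes the proof of Theorem 1. ∎
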